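\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\HC}{\mathfrak{HC}}
\newcommand{\Sh}{\mathfrak{Sh}}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\hrho}{\hat\rho}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\If}{I_{\mathrm{fin}}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ch}{ch}
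\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\LARGE Centers of Generalized Quantum Groups\\[2mm]
for Arbitrary Bi-homomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We determine the (skew) centers of the generalized quantum group
$U(\chi,\pi)$ for every bi-homomorphism $\chi$ over every field.
The Harish-Chandra-type theorem of Batra and Yamane is shown to hold
without either of its hypotheses, and their conjecture on a basis of the
center is proved. Over $\bZ$, the same equations describe the Grothendieck
group of finite-dimensional graded modules.
\end{abstract}

Keywords: Quantum groups, Nichols algebras, Harish-Chandra map, Weyl groupoids

\section{Introduction}\label{sec:intro}

Batra and Yamane \cite[Theorem~10.4]{BY18} described the skew centers of a
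generalized quantum group under two hypotheses: the root system is finite,
and $\chi(\beta,\beta)\ne1$ for every root $\beta$. In \cite{BY19} they
conjectured a basis of these centers. Our main result,
Theorem~\ref{thm:main}, removes both hypotheses and proves the conjecture in
the same generality. Theorem~\ref{thm:G} carries it over to other Cartan
parts, among them the symmetric one. The proofs use no Shapovalov
determinant formula, no density argument and no classification.

Some ingredients are known. Proposition~\ref{prop:trace} is the quantum
trace construction of \cite{Dr90,Tan92,BY19}, which we verify directly for
every $\chi$. The passage to a leading term in Lemma~\ref{lem:lead} is
modelled on Joseph and Letzter \cite{JL94}. Lemma~\ref{lem:hw}~(2) is the
reflection of highest weights used in \cite{AYY15}.
Lemma~\ref{lem:roots}~(1) is part of Gra\~na's freeness theorem \cite{Gr00},
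and Lemma~\ref{lem:finite} is a form of \cite[Lemma~2.11]{CH09}. The main new
steps are Theorem~\ref{thm:basis} and Propositions~\ref{prop:infinite}
and~\ref{prop:reflect}.

Fix a field $\bK$, a non-empty finite set $I$, and a free $\bZ$-module $\fA$
with base $\al_i=\pi(i)$ $(i\in I)$. Let $\chi:\fA\times\fA\to\bK^\times$ be
any bi-homomorphism, and put $q_{ij}:=\chi(\al_i,\al_j)$. The generalized
quantum group $U=U(\chi,\pi)$ is an $\fA$-graded Hopf algebra
$U=\oplus_\nu U_\nu$ with a triangular decomposition $U^-\ot U^0\ot U^+$.
Here $U^+$ is the Nichols algebra of $(q_{ij})$, and $U^0$ has the basis
$K_\lambda L_\mu$ $(\lambda,\mu\in\fA)$. Let $R=R^+\cup(-R^+)$ be its
Kharchenko root system. These objects are recalled in Section~\ref{sec:gqg}.
Call $i\ne j$ {\it adjacent} if $q_{ij}q_{ji}\ne1$. A {\it component} is a
connected component of the resulting graph on $I$.

\begin{example}
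The following cases lie outside \cite{BY18}.

(1) Let $\bK$ have characteristic $2$, $I=\{1,2\}$, $q_{11}=q_{22}=1$ and
$q_{12}q_{21}\ne1$. Then $R^+=\{\al_1,\al_2,\al_1+\al_2\}$, and $U$ is a
quantum $\mathfrak{sl}(2|1)$. More finite root systems with
$\chi(\beta,\beta)=1$ for some root occur in positive characteristic, see
\cite{HW15}. (In characteristic zero such a root of a finite root system
comes from an isolated vertex.)

(2) The set $R$ is infinite for quantized Kac--Moody algebras of infinite
type, for quantum affine superalgebras, and whenever $U^+$ is a free algebra
on at least two generators.
\end{example}

For a homomorphism $\omega:\fA\to\bK^\times$, the {\it $\omega$-skew center} is
\[
\fZ_\omega:=\{\,Z\in U\mid ZX=\omega(\nu)XZ\ \text{for all }\nu\in\fA,\ X\in U_\nu\,\}.
\]
Thus $\fZ_1$ is the center. In \cite{BY18} it is also required that
$Z\in U_0$; we shall see that this is automatic. Let $\Sh:U\to U^0$ be the
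projection given by the triangular decomposition, and let $\HC_\omega$ be its
restriction to $\fZ_\omega$.

Put $\cX:=\fA\times\fA$. For $\xi=(\lambda,\mu)\in\cX$ and $\nu\in\fA$, write
$\xi+\nu:=(\lambda-\nu,\mu+\nu)$. Define an algebra homomorphism
$\Lambda_\xi:U^0\to\bK$ and a homomorphism $\phi_\xi:\fA\to\bK^\times$ by
\[
\Lambda_\xi(K_\beta L_\gamma):=\omega(\beta)\chi(\beta,\mu)\chi(\lambda,\gamma),
\qquad
\phi_\xi(\beta):=\Lambda_\xi(K_\beta L_{-\beta}).
\]
An {\it $\omega$-module} is a $U$-module $V=\oplus_{\xi\in\cX}V_\xi$ such that
$\dim V_\xi<\infty$, $U_\nu V_\xi\subset V_{\xi+\nu}$, and $U^0$ acts on $V_\xi$
by $\Lambda_\xi$. Its character is the function $\ch V:\xi\mapsto\dim V_\xi$.
Let $\cL(\xi)$ be the simple $\omega$-module of highest weight $\xi$, and put
\[
\Fin_\omega:=\{\,\xi\in\cX\mid\dim\cL(\xi)<\infty\,\}.
\]

Let $\Bbbk$ be $\bZ$ or $\bK$, and let $\Bbbk[\cX]$ be the module of finitely
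supported functions $\cX\to\Bbbk$. Define the homomorphism
$\hrho:\fA\to\bK^\times$ by $\hrho(\al_i):=q_{ii}$. We identify $\bK[\cX]$
with $U^0$ by
\[
f\longmapsto\sum_{(\lambda,\mu)\in\cX}f(\lambda,\mu)\,\hrho(\lambda)K_\lambda L_\mu.
\]
For $\beta\in\fA\setminus\{0\}$, put $q_\beta:=\chi(\beta,\beta)$. Let $c_\beta$
be the least $n\geq2$ with $1+q_\beta+\cdots+q_\beta^{n-1}=0$, and let
$c_\beta:=0$ if there is no such $n$. For $f\in\Bbbk[\cX]$, let $f_\beta(\xi)$ be
the sum of $f$ over the set $\xi+\bZ c_\beta\beta$; so $f_\beta=f$ if
$c_\beta=0$. Let $\fB_\omega(\beta;\Bbbk)$ consist of the $f\in\Bbbk[\cX]$ which
satisfy the following for all $\xi\in\cX$.

\medskip
$(b1)_\beta$ If $q_\beta\ne1$ and $\phi_\xi(\beta)=q_\beta^t$ with $t\in\bZ$, then
$f_\beta(\xi-t\beta)=f_\beta(\xi)$.

\smallskip
$(b2)_\beta$ If $\phi_\xi(\beta)\notin q_\beta^{\bZ}$, then
$f_\beta(\xi-\beta)=f_\beta(\xi)$.

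\medskip\noindent
For $\Bbbk=\bK$, condition $(b1)_\beta$ is $(e1)_\beta$ and $(e3)_\beta$ of
\cite[Subsection~9.2]{BY18}, and $(b2)_\beta$ is $(e2)_\beta$ and
$(e4)_\beta$. So
\[
\fB_\omega(\Bbbk):=\bigcap_{\beta\in R^+}\fB_\omega(\beta;\Bbbk)
\]
is, for $\Bbbk=\bK$, the space $\fB^{\chi,\pi}_\omega$ of that paper.

\begin{theorem}\label{thm:main}
Let $\bK$, $\chi$ and $\omega$ be arbitrary.

{\rm(1)} $\HC_\omega$ is an isomorphism from $\fZ_\omega$ onto $\fB_\omega(\bK)$.

{\rm(2)} For every finite-dimensional $\omega$-module $V$ there is a unique
$Z_V\in\fZ_\omega$ with $\HC_\omega(Z_V)=\ch V$. The elements $Z_{\cL(\xi)}$
$(\xi\in\Fin_\omega)$ form a $\bK$-basis of $\fZ_\omega$.

{\rm(3)} The map $\ch$ identifies the Grothendieck group of finite-dimensional
$\omega$-modules with $\fB_\omega(\bZ)$. If $V$ is a finite-dimensional
$\omega$-module and $W$ a finite-dimensional $\omega'$-module, then
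$Z_VZ_W=Z_{V\ot W}$.
\end{theorem}

Under the two hypotheses of \cite{BY18}, part (2) is the conjecture of
\cite{BY19}, up to a normalization of the basis elements. Part (3) is an
analogue of the theorem of Sergeev and Veselov \cite{SV11} on basic classical
Lie superalgebras; such a result was proposed in \cite[Remark~11.2]{BY18}.

When $R$ is infinite, the infinitely many equations have a simple solution.
Let $I_\infty$ be the union of the components which support infinitely many
roots, and put $\If:=I\setminus I_\infty$.

\begin{corollary}\label{cor:main}
{\rm(1)} A function $f\in\Bbbk[\cX]$ lies in $\fB_\omega(\Bbbk)$ if and only if
$\phi_\xi(\al_i)=1$ for all $\xi\in\supp f$ and $i\in I_\infty$, and
$(b1)_\beta$, $(b2)_\beta$ hold for the finitely many roots $\beta$ supported
on $\If$.

{\rm(2)} If $I$ is connected and $R$ is infinite, then $\fZ_\omega$ is spanned by
the $K_\lambda L_\mu$ with $\chi(\lambda,\nu)=\omega(\nu)\chi(\nu,\mu)$ for all
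$\nu\in\fA$.

{\rm(3)} Let $I$ be connected and $\chi$ not identically $1$. Then $R$ is finite
if and only if the center of $U$ is not contained in $U^0$.
\end{corollary}

Sections~\ref{sec:not} and \ref{sec:gqg} fix notation and state the facts on
$U$ that we quote. Section~\ref{sec:center} proves
Theorem~\ref{thm:main}~(2), without reference to roots.
Section~\ref{sec:roots} treats components with infinitely many roots.
Section~\ref{sec:refl} shows that the characters of finite-dimensional
modules span $\fB_\omega(\Bbbk)$ and finishes the proofs.
Section~\ref{sec:sym} deals with other Cartan parts.

Among earlier works, the closest after \cite{BY18,BY19} is that of Luo, Wang
and Ye \cite{LWY22}. For quantum superalgebras of basic Lie superalgebras they
obtain the Harish-Chandra theorem and a basis of the center by means of
\cite{SV11}. See \cite{BY15} for rank one, \cite{HW24,CHW25} for two-parameter
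and multi-parameter quantum groups, and \cite{JL96} for quantized Kac--Moody
algebras at generic $q$.

\section{Notation}\label{sec:not}

For $x\in\bK$, put $(n)_x:=1+x+\cdots+x^{n-1}$ and
$(n)_x!:=(1)_x\cdots(n)_x$. Put
$\tchi(\nu,\nu'):=\chi(\nu,\nu')\chi(\nu',\nu)$ and $q_\nu:=\chi(\nu,\nu)$. Then
\begin{equation}\label{eq:phi}
\phi_{\xi+\nu}(\beta)=\phi_\xi(\beta)\,\tchi(\nu,\beta).
\end{equation}

A {\it base} is a map $\pi':I\to\fA$ whose image is a $\bZ$-base of $\fA$. Let
$\fA^+_{\pi'}:=\sum_i\bZ_{\geq0}\pi'(i)$ and $\fA^+:=\fA^+_\pi$. For
$J\subset I$, let $\fA_J:=\sum_{j\in J}\bZ\al_j$, $\fA_J^+:=\fA_J\cap\fA^+$ and
$R_J:=R\cap\fA_J$. We order $\cX$ by $\xi-\nu\leq\xi$ $(\nu\in\fA^+)$. The
support of an $\omega$-module $V$ is $\supp V:=\{\xi\mid V_\xi\ne0\}$.
Submodules of $\omega$-modules are understood to be graded.

Let $\beta\in\fA\setminus\{0\}$. A {\it $\beta$-string} is a subset
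$\xi+\bZ\beta$ of $\cX$. Put
\[
\ell_\beta(\xi):=\min\{\,n\geq0\mid(n+1)_{q_\beta}\,(\phi_\xi(\beta)-q_\beta^n)=0\,\}
\in\bZ_{\geq0}\cup\{\infty\},
\]
and let $[\xi]_\beta$ be the indicator function of
$\{\xi-n\beta\mid0\leq n\leq\ell_\beta(\xi)\}$. Note that $\ell_\beta(\xi)=0$ if
and only if $\phi_\xi(\beta)=1$.

\section{Generalized quantum groups}\label{sec:gqg}

The facts in Subsections~\ref{ss:def} and \ref{ss:pbw} are taken from
\cite[Section~6]{BY18} and \cite[Section~2]{BY19}. They are insensitive to
extension of scalars, so $\bK$ need not be algebraically closed.

\subsection{Definition and the Drinfeld pairing}\label{ss:def}

The algebra $U$ is generated by $U^0$ and elements $E_i\in U_{\al_i}$,
$F_i\in U_{-\al_i}$ $(i\in I)$. The subalgebra $U^0\subset U_0$ is the group
algebra of $\{K_\lambda L_\mu\}\cong\fA\times\fA$. With $K_i:=K_{\al_i}$ and
$L_i:=L_{\al_i}$, we have, for $X\in U_\nu$,
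\begin{equation}\label{eq:rel}
K_\lambda X=\chi(\lambda,\nu)XK_\lambda,\quad
XL_\mu=\chi(\nu,\mu)L_\mu X,\quad
[E_i,F_j]=\delta_{ij}(L_i-K_i).
\end{equation}
The $E_i$ generate $U^+$, the $F_i$ generate $U^-$, and multiplication
$U^-\ot U^0\ot U^+\to U$ is bijective. For $J\subset I$, let $U^+(J)$ and
$U^-(J)$ be generated by the $E_j$ and the $F_j$ with $j\in J$, respectively.
The $K_\lambda L_\mu$ are group-like, $\Delta(E_i)=E_i\ot1+K_i\ot E_i$ and
$\Delta(F_i)=F_i\ot L_i+1\ot F_i$. There is an algebra automorphism $\Omega$
of $U$ with
\[
\Omega(K_\lambda L_\mu)=K_{-\lambda}L_{-\mu},\quad
\Omega(E_i)=F_iL_i^{-1},\quad\Omega(F_i)=K_i^{-1}E_i.
\]

Define linear maps $r_i,r_i':U^+\to U^+$ and $s_i,s_i':U^-\to U^-$ by
\begin{equation}\label{eq:comm}
[X,F_i]=L_i\,r_i(X)-r_i'(X)K_i,\qquad [E_i,Y]=s_i(Y)L_i-K_i\,s_i'(Y).
\end{equation}
By \eqref{eq:rel}, $r_i(E_j)=r_i'(E_j)=\delta_{ij}$, and for $X\in U^+_\nu$,
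$X'\in U^+_{\nu'}$,
\begin{equation}\label{eq:leib}
\begin{aligned}
r_i(XX')&=r_i(X)X'+\chi(\nu,\al_i)X\,r_i(X'),\\
r_i'(XX')&=X\,r_i'(X')+\chi(\al_i,\nu')\,r_i'(X)X'.
\end{aligned}
\end{equation}
The Drinfeld pairing $\vartheta:U^+\times U^-\to\bK$ is non-degenerate, pairs
$U^+_\nu$ only with $U^-_{-\nu}$, and has $\vartheta(1,1)=1$. Its
compatibility with the coproduct gives
\begin{equation}\label{eq:adj}
\begin{aligned}
\vartheta(X,F_iY)&=\vartheta(r_iX,Y),&\quad\vartheta(X,YF_i)&=\vartheta(r_i'X,Y),\\
\vartheta(XE_i,Y)&=\vartheta(X,s_iY),&\quad\vartheta(E_iX,Y)&=\vartheta(X,s_i'Y).
\end{aligned}
\end{equation}
Fix dual bases $\{X_{\nu,a}\}_a$ of $U^+_\nu$ and $\{Y_{\nu,a}\}_a$ of
$U^-_{-\nu}$, with $X_{0,1}=Y_{0,1}=1$. Put
$\Theta_\nu:=\sum_aY_{\nu,a}\ot X_{\nu,a}$, which is $0$ for $\nu\notin\fA^+$.
Then \eqref{eq:adj} reads
\begin{equation}\label{eq:theta}
\begin{aligned}
(1\ot r_i)\Theta_\nu&=(F_i\ot1)\Theta_{\nu-\al_i},&\quad
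(1\ot r_i')\Theta_\nu&=\Theta_{\nu-\al_i}(F_i\ot1),\\
(s_i\ot1)\Theta_\nu&=\Theta_{\nu-\al_i}(1\ot E_i),&\quad
(s_i'\ot1)\Theta_\nu&=(1\ot E_i)\Theta_{\nu-\al_i}.
\end{aligned}
\end{equation}

\subsection{Roots and Lusztig isomorphisms}\label{ss:pbw}

\begin{theorem}[\cite{Kha99}; see {\cite[Theorem~6.4]{BY18}}]\label{thm:pbw}
There is a unique function $\varphi:\fA^+\setminus\{0\}\to\bZ_{\geq0}$ such
that, as formal power series,
\[
\sum_{\nu}(\dim U^+_\nu)\,x^\nu
=\prod_{\beta}\Bigl(\,\sum_{n\geq0,\ (n)_{q_\beta}!\ne0}x^{n\beta}\Bigr)^{\varphi(\beta)}.
\]
\end{theorem}

By definition $R^+=R^+_\pi:=\{\beta\mid\varphi(\beta)>0\}$. For $i\ne j$, put
\[
N_{ij}^\pi:=\sup\Bigl\{\,n\geq0\Bigm|(n)_{q_{ii}}!\prod_{s=0}^{n-1}(1-q_{ii}^sq_{ij}q_{ji})\ne0\,\Bigr\},
\]
and put $N_{ii}^\pi:=-2$. For $i\ne j$ and $n\geq0$ one has
\begin{equation}\label{eq:N}
\al_j+n\al_i\in R\iff n\leq N_{ij}^\pi.
\end{equation}
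If $N_{ij}^\pi<\infty$ for all $j$, the {\it reflection} of $\pi$ at $i$ is the
base $\tau_i\pi:j\mapsto\al_j+N_{ij}^\pi\al_i$. Otherwise $\tau_i\pi$ is left
undefined.

\begin{theorem}[\cite{Hec06,Hec10}; see {\cite[Proposition~6.5, Theorem~6.7]{BY18}}]\label{thm:lus}
Suppose $\pi'=\tau_i\pi$ is defined. Then $\tau_i\pi'=\pi$ and
$R^+_{\pi'}=(R^+_\pi\setminus\{\al_i\})\cup\{-\al_i\}$. There is an isomorphism
of $\fA$-graded algebras $U(\chi,\pi')\to U(\chi,\pi)$ which fixes every
$K_\lambda L_\mu$ and sends $E_i$ to $F_iL_i^{-1}$.
\end{theorem}

A base is {\it reachable} if it arises from $\pi$ by finitely many
reflections. A root is {\it real} if it is $\pi'(i)$ for some reachable $\pi'$
and some $i$. All reachable bases have the same root system $R$. We identify
their algebras with $U$ along a chosen sequence of reflections. The notion of
an $\omega$-module does not involve the base, so any statement proved for $\pi$
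may be applied to a reachable $\pi'$.

\subsection{Highest weight modules}

By \eqref{eq:rel}, the Verma module of highest weight $\Lambda_\xi$ is an
$\omega$-module with its generator in degree $\xi$. Its simple quotient is
$\cL(\xi)=\cL^\pi(\xi)=U^-v_\xi$. A simple $\omega$-module containing a non-zero
vector of degree $\xi$ killed by all $E_i$ is isomorphic to $\cL(\xi)$. For
$X\in U^+_\nu$ and $Y\in U^-_{-\nu}$, define $S_\xi(X,Y)\in\bK$ by
$XYv_\xi=S_\xi(X,Y)v_\xi$. By simplicity,
\begin{equation}\label{eq:shap}
\xi-\nu\in\supp\cL(\xi)\iff S_\xi(U^+_\nu,U^-_{-\nu})\ne0.
\end{equation}

\begin{lemma}\label{lem:hw}
Let $i\in I$.

{\rm(1)} The restriction of $\ch\cL(\xi)$ to $\xi+\bZ\al_i$ is $[\xi]_{\al_i}$.
If an $\al_i$-string meets the support of an $\omega$-module $V$ in a finite set,
then the restriction of $\ch V$ to it is a finite sum of functions
$[\xi]_{\al_i}$ with $\ell_{\al_i}(\xi)<\infty$.

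{\rm(2)} If $\pi'=\tau_i\pi$ is defined and $\ell:=\ell_{\al_i}(\xi)<\infty$, then
$\cL^\pi(\xi)\cong\cL^{\pi'}(\xi-\ell\al_i)$.
\end{lemma}

\begin{proof}
(1) If $v$ has degree $\xi$ and $E_iv=0$, then \eqref{eq:rel} gives
\[
E_iF_i^{n+1}v=(n+1)_{q_{ii}}\bigl(1-q_{ii}^{-n}\phi_\xi(\al_i)\bigr)\Lambda_\xi(L_i)\,F_i^nv.
\]
Also $E_jF_i^nv_\xi=0$ for $j\ne i$. So $F_i^nv_\xi\ne0$ exactly when
$n\leq\ell_{\al_i}(\xi)$. The same formula shows that a finite-dimensional
simple graded module over the algebra generated by $U^0$, $E_i$, $F_i$ has
character $[\xi]_{\al_i}$, where $\xi$ is its highest degree. A composition
series gives the second claim.

(2) The vector $F_i^\ell v_\xi$ is non-zero and is killed by $F_i$, hence by the
generator $E_i$ of $U(\chi,\pi')$. The generators $E_j$ $(j\ne i)$ of
$U(\chi,\pi')$ kill it because $\xi-\ell\al_i+\pi'(j)\not\leq\xi$.
\end{proof}

\section{Skew centers}\label{sec:center}

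\subsection{Trace argument}

For a finite-dimensional $\omega$-module $V$, define
\begin{equation}\label{eq:ZV}
Z_V:=\sum_{\xi=(\lambda,\mu)}\ \sum_{\nu,a,b}
\hrho(\lambda)\,\omega(-\nu)\,\tr\bigl(X_{\nu,a}Y_{\nu,b}|_{V_\xi}\bigr)\,
Y_{\nu,a}L_{\mu-\nu}X_{\nu,b}K_\lambda\ \in U_0.
\end{equation}
A term is zero unless both $\xi$ and $\xi-\nu$ lie in $\supp V$, so the sum is
finite.

\begin{proposition}\label{prop:trace}
We have $Z_V\in\fZ_\omega$ and $\HC_\omega(Z_V)=\ch V$.
\end{proposition}

\begin{proof}
The terms with $\nu=0$ give $\Sh(Z_V)=\ch V$. For the first claim we compute in
$U\ot\mathrm{End}(V)$. Let $P_\xi$ be the projection of $V$ onto $V_\xi$. With
$\xi=(\lambda,\mu)$, put
\begin{gather*}
\Theta:=\sum_\nu\Theta_\nu,\qquad
\Theta':=\sum_{\nu,a}\omega(-\nu)X_{\nu,a}\ot Y_{\nu,a},\\
D:=\sum_\xi L_\mu\ot P_\xi,\qquad D':=\sum_\xi K_\lambda\ot P_\xi,\qquad
g:=\sum_\xi\hrho(\lambda)P_\xi.
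\end{gather*}
Let $\Gamma:=\Theta D\Theta'D'$ and $\Tr(u\ot\psi):=\tr(g\psi)u$. Then
$Z_V=\Tr\Gamma$.

Fix $i$ and put $w:=\omega(\al_i)$. We have
\begin{align*}
(E_i\ot1+K_i\ot E_i)\,\Theta&=\Theta\,(E_i\ot1+L_i\ot E_i),\\
(E_i\ot1+L_i\ot E_i)\,D&=D\,(w^{-1}E_i\ot K_i+1\ot E_i),\\
(w^{-1}E_i\ot K_i+1\ot E_i)\,\Theta'&=\Theta'\,(w^{-1}E_i\ot L_i+1\ot E_i),\\
(w^{-1}E_i\ot L_i+1\ot E_i)\,D'&=D'\,(w^{-1}E_i\ot1+K_i\ot E_i),
\end{align*}
and
\begin{align*}
(F_i\ot L_i+1\ot F_i)\,\Theta&=\Theta\,(F_i\ot K_i+1\ot F_i),\\
(F_i\ot K_i+1\ot F_i)\,D&=D\,(wF_i\ot1+L_i\ot F_i),\\
(wF_i\ot1+L_i\ot F_i)\,\Theta'&=\Theta'\,(wF_i\ot1+K_i\ot F_i),\\
(wF_i\ot1+K_i\ot F_i)\,D'&=D'\,(wF_i\ot L_i+1\ot F_i).
\end{align*}
In each group, the first identity holds degree by degree in $U\ot U$, by
\eqref{eq:comm} and \eqref{eq:theta}. The third follows from it by exchanging
the tensor factors and then applying the automorphism $X\mapsto\omega(-\nu)X$
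$(X\in U_\nu)$ to the first factor. The second and fourth hold summand by
summand, since $K_i$ and $L_i$ act on $V_\xi$ by $w\chi(\al_i,\mu)$ and
$\chi(\lambda,\al_i)$, while $E_iP_\xi=P_{\xi+\al_i}E_i$ and
$F_iP_\xi=P_{\xi-\al_i}F_i$.

The first group gives
\[
E_iZ_V-w^{-1}Z_VE_i=\Tr\bigl(\Gamma(K_i\ot E_i)-(K_i\ot E_i)\Gamma\bigr).
\]
Now $\Gamma$ is a sum of terms $u\ot\psi$ with $u\in U_\nu$ and $\psi$ of degree
$-\nu$. Only those with $\nu=\al_i$ contribute to the right side. Such a term
contributes $\bigl(\tr(E_ig\psi)-q_{ii}\tr(gE_i\psi)\bigr)uK_i$, which is $0$
because $E_ig=q_{ii}gE_i$. Hence $Z_VE_i=wE_iZ_V$.

The second group gives
$(F_i\ot L_i+1\ot F_i)\Gamma=\Gamma(wF_i\ot L_i+1\ot F_i)$. Multiply on the left
by $1\ot L_i^{-1}$ and apply $\Tr$. The operator $gL_i^{-1}$ acts on $V_\xi$ by
$\hrho(\lambda)\chi(\lambda,\al_i)^{-1}$, so it commutes with $F_i$. Hence the
two terms containing $1\ot F_i$ cancel, and $F_iZ_V=wZ_VF_i$ remains. Finally
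$Z_V\in U_0$ commutes with $U^0$.
\end{proof}

\subsection{Leading term argument}

By the triangular decomposition, every $Z\in U_\gamma$ can be written uniquely as
\begin{equation}\label{eq:T}
Z=\sum_{\xi=(\lambda,\mu)}\ \sum_{\nu,a}T_\xi(Y_{\nu,a})\,L_{\mu-\nu}X_{\nu,a}K_\lambda
\end{equation}
with linear maps $T_\xi:U^-\to U^-$ of degree $\gamma$, where
$T_\xi(U^-_{-\nu})\ne0$ for only finitely many pairs $(\xi,\nu)$.

\begin{lemma}\label{lem:lead}
Let $0\ne Z\in\fZ_\omega\cap U_\gamma$, and let $\xi$ be maximal with $T_\xi\ne0$.
Then $T_\xi(1)\ne0$; in particular $\gamma\in-\fA^+$. If $\gamma=0$, then for all
$\nu\in\fA^+$,
\begin{equation}\label{eq:lead}
T_\xi(U^-_{-\nu})\ne0\iff\xi-\nu\in\supp\cL(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Put $w:=\omega(\al_i)$. By \eqref{eq:rel} and \eqref{eq:comm}, for $X\in U^+_\nu$,
\begin{multline*}
\chi(\lambda,\al_i)\,L_{\mu-\nu}XK_\lambda F_i
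=\chi(\al_i,\mu-\nu)F_iL_{\mu-\nu}XK_\lambda\\
+L_{\mu-\nu+\al_i}r_i(X)K_\lambda-L_{\mu-\nu}r_i'(X)K_{\lambda+\al_i}.
\end{multline*}
Insert this in $ZF_i=w^{-1}F_iZ$, use \eqref{eq:theta}, and compare the
coefficients of $L_{\mu-\nu}X_{\nu,a}K_\lambda$. For every $\xi=(\lambda,\mu)$
and $Y\in U^-_{-\nu}$ we obtain
\begin{multline*}
T_\xi(F_iY)=w^{-1}\chi(\lambda,\al_i)\,F_iT_\xi(Y)-\chi(\al_i,\mu-\nu)\,T_\xi(Y)F_i\\
+q_{ii}\,T_{\xi+\al_i}(YF_i).
\end{multline*}
For maximal $\xi$ the last term vanishes. Then $T_\xi(1)=0$ would imply
$T_\xi=0$. So $0\ne T_\xi(1)\in U^-_\gamma$.

Let $\gamma=0$ and $c:=T_\xi(1)\in\bK^\times$. For $X\in U^+_{\nu+\al_i}$ and
$Y\in U^-_{-\nu}$ we have $XYv_\xi=0$, so \eqref{eq:comm} gives
\[
S_\xi(X,F_iY)=\chi(\lambda,\al_i)\,S_\xi(r_iX,Y)-w\chi(\al_i,\mu-\nu)\,S_\xi(r_i'X,Y).
\]
Compare the two recursions by means of \eqref{eq:adj}. Induction on the height
of $\nu$ yields
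\[
\vartheta(X,T_\xi Y)=c\,\omega(-\nu)\,S_\xi(X,Y)\qquad(X\in U^+_\nu,\ Y\in U^-_{-\nu}).
\]
Since $\vartheta$ is non-degenerate, \eqref{eq:lead} follows from \eqref{eq:shap}.
\end{proof}

\begin{theorem}\label{thm:basis}
We have $\fZ_\omega\subset U_0$. The elements $Z_{\cL(\xi)}$ $(\xi\in\Fin_\omega)$
form a basis of $\fZ_\omega$, and $\HC_\omega$ is injective.
\end{theorem}

\begin{proof}
The space $\fZ_\omega$ is graded. If $0\ne Z\in\fZ_\omega\cap U_\gamma$, then
$\Omega(Z)\in\fZ_{\omega^{-1}}\cap U_{-\gamma}$. By Lemma~\ref{lem:lead}, both
$\gamma$ and $-\gamma$ lie in $-\fA^+$, so $\gamma=0$.

Say that a finite set $M\subset\cX$ {\it bounds} $Z\in U_0$ if
$T_\xi(U^-_{-\nu})\ne0$ implies $\xi,\xi-\nu\in M$. By \eqref{eq:ZV}, $\supp V$
bounds $Z_V$. Let $0\ne Z\in\fZ_\omega$ be bounded by $M$. Number
$M=\{\xi_1,\dots,\xi_n\}$ so that $\xi_k>\xi_l$ implies $k<l$. Let $k$ be least
with $T_{\xi_k}\ne0$, and write $\xi:=\xi_k=(\lambda,\mu)$. By \eqref{eq:lead},
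$\supp\cL(\xi)\subset M$. Hence $\xi\in\Fin_\omega$, and
\[
Z':=Z-T_\xi(1)\,\hrho(\lambda)^{-1}Z_{\cL(\xi)}\in\fZ_\omega
\]
is again bounded by $M$. The maps $T'$ attached to $Z'$ satisfy $T'_{\xi_l}=0$
for $l<k$ and $T'_\xi(1)=0$. So $T'_\xi=0$ by Lemma~\ref{lem:lead}. After at
most $n$ such steps we reach $0$. Thus the $Z_{\cL(\xi)}$ span $\fZ_\omega$.

Their images $\ch\cL(\xi)$ under $\HC_\omega$ are linearly independent in every
characteristic, since $\ch\cL(\xi)$ has value $1$ at $\xi$ and is supported in
$\xi-\fA^+$. This proves the remaining claims.
\end{proof}

\section{Generalized root systems}\label{sec:roots}

\subsection{Sums of roots and components}

For $X\in U^+_\nu$, put $\ad_kX:=E_kX-\chi(\al_k,\nu)XE_k$. By \eqref{eq:leib},
\begin{equation}\label{eq:ad}
\begin{aligned}
r_i'(\ad_kX)&=E_k\,r_i'(X)-q_{ik}\chi(\al_k,\nu)\,r_i'(X)E_k,\\
r_k(\ad_kX)&=(1-\tchi(\nu,\al_k))X+q_{kk}\ad_k(r_kX).
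\end{aligned}
\end{equation}
So for $J\subset I$, the graded subspace $\cK_J:=\bigcap_{i\in J}\ker r_i'$ of
$U^+$ is stable under all $\ad_k$.

\begin{lemma}\label{lem:roots}
{\rm(1)} Multiplication $\cK_J\ot U^+(J)\to U^+$ is injective.

{\rm(2)} Let $\gamma\in R^+$ have coefficient $1$ at $\al_j$ and $0$ at $\al_k$. If
$\tchi(\gamma,\al_k)\ne1$, then $\gamma+\al_k\in R^+$.

{\rm(3)} If $J$ is a union of components, then $U^-=U^-(J)\,U^-(I\setminus J)$ and
$R=R_J\cup R_{I\setminus J}$.
\end{lemma}

\begin{proof}
(1) Suppose $\sum_sX_sX_s'=0$, where the $X_s\in\cK_J$ are linearly independent
and the $X_s'\in U^+(J)$ are not all zero. Choose $Y=F_{i_1}\cdots F_{i_n}$ with
$\vartheta(X_s',Y)\ne0$ for some $s$ and with $n$ maximal. All $i_t$ lie in $J$.
Applying $r'_{i_1}\cdots r'_{i_n}$ gives $\sum_s\vartheta(X_s',Y)X_s=0$, a
contradiction.

(2) Take $J:=I\setminus\{j\}$. The space $\cK_JU^+(J)$ contains $E_jU^+(J)$, and it
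is stable under left multiplication by the $E_i$ $(i\in J)$. So it contains
$U^+_\nu$ whenever $\nu$ has coefficient $1$ at $\al_j$. Use (1) to compare these
terms in Theorem~\ref{thm:pbw}, and cancel the Hilbert series of $U^+(J)$. We
get $\dim(\cK_J)_\nu=\varphi(\nu)$ for all such $\nu$. Now pick
$0\ne X\in(\cK_J)_\gamma$. Then $r_kX=0$, so \eqref{eq:ad} shows that $\ad_kX$ is
a non-zero element of $(\cK_J)_{\gamma+\al_k}$.

(3) Let $i\in J$ and $j\notin J$. By \eqref{eq:ad}, every $r'_k$ kills
$\ad_iE_j$, so $E_iE_j=q_{ij}E_jE_i$. Applying $\Omega$ gives
$F_iF_j\in\bK^\times F_jF_i$, whence the first claim. Also
$U^+=U^+(I\setminus J)U^+(J)$ and $U^+(I\setminus J)\subset\cK_J$. By (1), the
Hilbert series of $U^+$ is the product of those of the two factors. The
uniqueness in Theorem~\ref{thm:pbw} gives the second claim.
\end{proof}

Let $J$ be a union of components. Then $N^\pi_{ij}=N^\pi_{ji}=0$ for $i\in J$,
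$j\notin J$. So after a reflection, the images of $J$ and $I\setminus J$ are
still bases of $\fA_J$ and $\fA_{I\setminus J}$, and $J$ is still a union of
components. As reflections are involutions, all reachable bases have the same
components. A reflection at a vertex of $J$ leaves the base unchanged outside
$J$.

\begin{lemma}\label{lem:finite}
Let $J$ be a union of components. Assume that $N_{ij}^{\pi'}<\infty$ for all
reachable $\pi'$ and all $i,j\in J$, and that $R_J$ contains only finitely many
real roots. Then $R_J$ is finite, all its elements are real, and a sequence of
reflections at vertices of $J$ leads from $\pi$ to a base $\pi'$ with
$\pi'(J)\subset-\fA_J^+$.
\end{lemma}

\begin{proof}
Start with $\pi'=\pi$. As long as $\pi'(j)\in R^+$ for some $j\in J$, reflect at
$j$. By Theorem~\ref{thm:lus}, each step removes exactly one root, a real one,
from $R_J\cap R^+\cap R^+_{\pi'}$ and adds none. So the process stops. Then
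$\pi'(J)\subset-\fA_J^+$, and hence every element of $R_J\cap R^+$ has been
removed.
\end{proof}

By \eqref{eq:N}, the assumptions of Lemma~\ref{lem:finite} hold for $J=\If$.

\subsection{Components with infinitely many roots}

\begin{proposition}\label{prop:infinite}
Let $J$ be a component with $R_J$ infinite.

{\rm(1)} If a homomorphism $\psi:\fA_J\to\bK^\times$ equals $1$ on all but finitely
many elements of $R_J$, then $\psi=1$.

{\rm(2)} If $V$ is a finite-dimensional $\omega$-module and $\xi\in\supp V$, then
$\phi_\xi=1$ on $\fA_J$.
\end{proposition}

\begin{proof}
Both claims are independent of the choice of a reachable base. By
Lemma~\ref{lem:finite}, we may therefore assume that one of the following holds.

\smallskip
{\it Case A.} $N_{ij}^\pi=\infty$ for some $i,j\in J$.

{\it Case B.} $R_J$ contains infinitely many real roots.

\smallskip
(1) Suppose $\psi\ne1$. The set $S:=\{\beta\in R_J\mid\psi(\beta)\ne1\}$ is finite.

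In Case A, all $\gamma_n:=\al_j+n\al_i$ $(n\geq0)$ are roots, so
$\psi(\al_i)=\psi(\al_j)=1$. Choose a shortest path $k_0,k_1,\dots,k_m$ in $J$
with $k_0\in\{i,j\}$ and $\psi(\al_{k_m})\ne1$. Since $k_1$ is adjacent to $i$ or
$j$, the values $\tchi(\gamma_n,\al_{k_1})$ and $\tchi(\gamma_{n+1},\al_{k_1})$ are
not both $1$. So $\tchi(\gamma_n,\al_{k_1})\ne1$ for infinitely many $n$. For
$s\geq2$, the vertex $k_s$ is adjacent to $k_{s-1}$ and to none of
$i,j,k_1,\dots,k_{s-2}$. Applying Lemma~\ref{lem:roots}~(2) $m$ times, we find
that $\gamma_n+\al_{k_1}+\cdots+\al_{k_m}$ is a root for infinitely many $n$.
These roots all lie in $S$, a contradiction.

In Case B, let $\beta=\pi'(k_0)\in R_J\setminus S$ be a real root. In the graph of
$\pi'$, choose a shortest path $k_0,\dots,k_m$ with $\psi(\pi'(k_m))\ne1$.
Lemma~\ref{lem:roots}~(2), applied to $\pi'$ with $j=k_m$, shows successively
that $\pi'(k_m)+\pi'(k_{m-1})+\cdots+\pi'(k_s)$ is a root for $s=m,\dots,0$. These
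roots lie in $S$, and $\beta$ is the difference of the last two. So all real
roots of $R_J$ lie in the finite set $S\cup(S-S)$, a contradiction.

(2) The space $U_\nu$ annihilates $V$ for all but finitely many $\nu$. We first
show that, for a suitable reachable base, $E_jV=0$ for some $j\in J$. In Case B
this is clear. In Case A, put $X_n:=\ad_i^nE_j$. By \eqref{eq:ad} and
induction, $r_i'X_n=0$ and
\[
[X_n,F_i]=L_i\,r_i(X_n)=(n)_{q_{ii}}(1-q_{ii}^{n-1}q_{ij}q_{ji})\,L_iX_{n-1}\qquad(n\geq1).
\]
All these coefficients are non-zero, since $N^\pi_{ij}=\infty$. As $X_nV=0$ for
large $n$, we get $E_jV=X_0V=0$.

If $E_jV=0$, then $K_jL_j^{-1}$ is the identity on $V$ by \eqref{eq:rel}. Since
$K_jL_j^{-1}E_k=q_{jk}q_{kj}E_kK_jL_j^{-1}$, it follows that $E_kV=0$ for every $k$
adjacent to $j$. As $J$ is connected, $K_kL_k^{-1}$ is the identity on $V$ for all
$k\in J$.
\end{proof}

\section{Reflection argument}\label{sec:refl}

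In this section $\Bbbk$ is $\bZ$ or $\bK$, and
$\fB(\beta):=\fB_\omega(\beta;\Bbbk)$. It is immediate from the definition that
$\fB(-\beta)=\fB(\beta)$, and that $f\in\fB(\beta)$ if and only if the
restriction of $f$ to each $\beta$-string lies in $\fB(\beta)$.

\subsection{Equations on one string}

\begin{lemma}\label{lem:rankone}
Let $\beta\in\fA\setminus\{0\}$.

{\rm(1)} $\fB(\beta)$ is spanned by the $[\xi]_\beta$ with $\ell_\beta(\xi)<\infty$.

{\rm(2)} On the set of these $\xi$, the map $\xi\mapsto\xi-\ell_\beta(\xi)\beta$ is
injective.

{\rm(3)} If $\phi_\xi(\beta)=1$ for all $\xi\in\supp f$, then $f\in\fB(\beta)$. If
$f\in\fB(\beta)$ and $\supp f\cap(\xi+\bZ\beta)=\{\xi\}$, then $\phi_\xi(\beta)=1$.
\end{lemma}

\begin{proof}
Put $q:=q_\beta$ and $c:=c_\beta$. Fix a string and identify $s\in\bZ$ with
$\xi_0-s\beta$. By \eqref{eq:phi}, $\phi_s(\beta)=\phi_0(\beta)q^{-2s}$. We regard
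$f_\beta$ as a function on $\bZ/c\bZ$ and identify intervals of $\bZ$ with their
indicator functions. If $c\geq2$, then
\begin{equation}\label{eq:ker}
\text{every $f$ with $f_\beta=0$ is a combination of intervals with $c$ elements.}
\end{equation}
Indeed, such an $f$ is a combination of the functions $\{s\}-\{s+c\}$, and each
of these is a difference of two such intervals. We prove (1) and (2) in three
cases.

{\it Case 1: $\phi_0(\beta)\notin q^\bZ$.} The conditions say that $f_\beta$ is
constant. If $c=0$, this means $f=0$, and $\ell_\beta=\infty$ on the string. If
$c\geq2$, then $\ell_\beta=c-1$ on the string, and \eqref{eq:ker} applies.

{\it Case 2: $q=\phi_0(\beta)=1$.} There are no conditions, and $\ell_\beta=0$ on the
string.

{\it Case 3: $q\ne1$ and $\phi_0(\beta)=q^t$.} Here $c$ is the order of $q$, or $0$
if that order is infinite. The conditions say that $f_\beta$ is invariant under
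$s\mapsto t-s$. The number $\ell_\beta(s)$ is the least $n\geq0$ with
$n\equiv t-2s\pmod c$. So the finitely supported $[s]_\beta$ are exactly the
intervals $[a,b]$ with
\[
a\leq b,\qquad a+b\equiv t\pmod c,\qquad b-a<c\ \text{ if }c\geq2.
\]
They satisfy the conditions, and $b$ determines $a$, which gives (2). Their
span contains $\{a\}$ if $a=b$, and $\{a\}+\{b\}=[a,b]-[a+1,b-1]$ if $a<b$. Hence
every invariant $f_\beta$ is attained on the span. If $c\geq2$, the span also
contains $[a,a+c-1]=[a,b]+[b+1,a+c-1]$ for every $a$. (In both formulas the last
interval may be empty.) Now \eqref{eq:ker} gives (1).

The first claim of (3) follows from (1), because $[\xi]_\beta$ is the indicator
function of $\{\xi\}$ when $\phi_\xi(\beta)=1$. For the second, write the
restriction of $f$ to the string as in (1). Among the intervals that occur,
the upper endpoints are distinct, and so are the lower endpoints, by (2). So
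the two extreme endpoints lie in $\supp f$. Both equal $\xi$, whence
$\ell_\beta(\xi)=0$.
\end{proof}

\subsection{Expansion in simple characters}

The function $\ch\cL^\pi(\xi)$ has value $1$ at $\xi$ and is supported in
$\xi-\fA^+_\pi$. So every $f\in\Bbbk[\cX]$ has a unique, possibly infinite,
expansion
\begin{equation}\label{eq:exp}
f=\sum_\xi m(\xi)\ch\cL^\pi(\xi)
\end{equation}
in which $\supp m$ lies in a finite union of sets $\xi-\fA^+_\pi$. At each point
only finitely many terms are non-zero, and $\supp m\subset\supp f-\fA^+_\pi$. We
say that $\cL^\pi(\xi)$ {\it occurs in the $\pi$-expansion} of $f$ if $m(\xi)\ne0$.

\begin{proposition}\label{prop:reflect}
Suppose that $\pi'=\tau_i\pi$ is defined and $f\in\fB(\al_i)$. Then every module
which occurs in the $\pi$-expansion of $f$ occurs in its $\pi'$-expansion.
\end{proposition}

\begin{proof}
Write $\ell:=\ell_{\al_i}$, $C:=\supp f-\fA^+_\pi$ and $C':=\supp f-\fA^+_{\pi'}$.
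Here a string means an $\al_i$-string. Since $\pi'(i)=-\al_i$, the set $C'$ is
stable under adding $\al_i$, and $C\cap C'$ meets each string in a finite set.
We claim for every string $\sigma$:

\smallskip
$(*)_\sigma$ The set $\sigma\cap\supp m$ is finite, and each of its elements $\xi$
satisfies $\ell(\xi)<\infty$ and $\xi-\ell(\xi)\al_i\in C'$.

\smallskip\noindent
Call the strings $\sigma+\nu$ with $0\ne\nu\in\fA^+_{I\setminus\{i\}}$ {\it higher}
than $\sigma$. Only finitely many of them meet $C$, so we may assume by induction
that $(*)$ holds for all higher strings. Let $\Xi$ be the set of points of
$\supp m$ on higher strings; it is finite. For $\xi\in\Xi$,
Lemma~\ref{lem:hw}~(2) gives $\supp\cL(\xi)\subset C\cap C'$. Put
\[
h:=\Bigl(f-\sum_{\xi\in\Xi}m(\xi)\ch\cL(\xi)\Bigr)\Big|_\sigma.
\]
Then $\supp h\subset C\cap C'$, and $h\in\fB(\al_i)$ by Lemmas~\ref{lem:hw}~(1)
and \ref{lem:rankone}~(1). So $h$ is a finite combination of functions
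$[\xi]_{\al_i}$ with $\xi\in\sigma$ and $\ell(\xi)<\infty$. On the other hand,
\eqref{eq:exp} and Lemma~\ref{lem:hw}~(1) give
\[
h=\sum_{\xi\in\sigma}m(\xi)[\xi]_{\al_i}.
\]
The coefficients of both expressions vanish for large $\xi\in\sigma$, so they
agree by triangularity. This proves the two finiteness assertions of
$(*)_\sigma$. By Lemma~\ref{lem:rankone}~(2), the points $\xi-\ell(\xi)\al_i$
$(\xi\in\sigma\cap\supp m)$ are distinct. So the lowest of them lies in
$\supp h\subset C'$, and then all of them lie in $C'$. This proves $(*)_\sigma$.

By Lemma~\ref{lem:hw}~(2), we can now rewrite \eqref{eq:exp} as
\[
f=\sum_\xi m(\xi)\ch\cL^{\pi'}(\xi-\ell(\xi)\al_i).
\]
The highest weights on the right are distinct and lie in $C'$. By uniqueness,
this is the $\pi'$-expansion of $f$.
\end{proof}

\subsection{Harish-Chandra-type theorem}

\begin{theorem}\label{thm:char}
The characters $\ch\cL(\xi)$ $(\xi\in\Fin_\omega)$ form a $\Bbbk$-basis of
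$\fB_\omega(\Bbbk)$.
\end{theorem}

\begin{proof}
Linear independence follows from triangularity. Let $V$ be a finite-dimensional
$\omega$-module and $\beta\in R$. By Lemma~\ref{lem:roots}~(3), $\beta$ lies in
$R_{\If}$ or in $R_{I_\infty}$. In the first case $\beta$ is real by
Lemma~\ref{lem:finite}. Then $\ch V\in\fB(\beta)$ by Lemma~\ref{lem:hw}~(1), for a
base containing $\beta$, and Lemma~\ref{lem:rankone}~(1). In the second case
$\ch V\in\fB(\beta)$ by Proposition~\ref{prop:infinite}~(2) and
Lemma~\ref{lem:rankone}~(3).

Conversely, let $f\in\fB_\omega(\Bbbk)$. Put
\[
\cX_0:=\{\,\xi\in\cX\mid\phi_\xi=1\text{ on }\fA_{I_\infty}\,\}.
\]
Let $\xi\in\supp f$. For all but finitely many $\beta\in R$, the point $\xi$ is the
only point of $\supp f$ on $\xi+\bZ\beta$, and then $\phi_\xi(\beta)=1$ by
Lemma~\ref{lem:rankone}~(3). Proposition~\ref{prop:infinite}~(1) therefore gives
\begin{equation}\label{eq:X0}
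\supp f\subset\cX_0.
\end{equation}
By \eqref{eq:phi}, $\cX_0$ is stable under $\fA_{\If}$. For $\xi\in\cX_0$ we have
$F_jv_\xi=0$ $(j\in I_\infty)$, so $\supp\cL(\xi)\subset\xi-\fA^+_{\If}$ by
Lemma~\ref{lem:roots}~(3). Hence the triangular system \eqref{eq:exp} can be
solved inside $\supp f-\fA^+_{\If}$. By uniqueness, every module occurring in the
$\pi$-expansion of $f$ has its support in this set.

By Lemma~\ref{lem:finite}, reflections at vertices of $\If$ lead to a base $\pi'$
with $\pi'(\If)\subset-\fA^+_{\If}$ and $\pi'=\pi$ on $I_\infty$. Apply
Proposition~\ref{prop:reflect} at each step. It follows that every module
occurring in the $\pi$-expansion of $f$ has its support in
\[
(\supp f-\fA^+_{\If})\cap(\supp f-\fA^+_{\pi'})
\subset(\supp f-\fA^+_{\If})\cap(\supp f+\fA^+_{\If}-\fA^+_{I_\infty}).
\]
The set on the right is finite. So only finitely many modules occur, and they
are finite-dimensional.
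\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is Proposition~\ref{prop:trace} together with Theorem~\ref{thm:basis}.
Part (1) then follows from Theorem~\ref{thm:char} with $\Bbbk=\bK$. The
finite-dimensional simple $\omega$-modules are the $\cL(\xi)$
$(\xi\in\Fin_\omega)$, so the first claim of (3) is Theorem~\ref{thm:char} with
$\Bbbk=\bZ$. Finally, $V\ot W$ is an $\omega\omega'$-module for the sum of the
gradings, and $\ch(V\ot W)=\ch V\ch W$ in $U^0$. Since $\Sh$ is multiplicative on
$U_0$, the elements $Z_VZ_W$ and $Z_{V\ot W}$ of $\fZ_{\omega\omega'}$ have the same
image, so they are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) follows from \eqref{eq:X0} and Lemmas~\ref{lem:roots}~(3) and
\ref{lem:rankone}~(3). In (2), the $K_\lambda L_\mu$ in question are those with
$\phi_{(\lambda,\mu)}=1$. They lie in $\fZ_\omega$ by \eqref{eq:rel} and span
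$\fB_\omega(\bK)$ by (1), so they span $\fZ_\omega$.

For (3), it remains to treat finite $R$. Take $\omega=1$. If
$1<\dim\cL(\xi)<\infty$, then $Z_{\cL(\xi)}\notin U^0$ by \eqref{eq:ZV} and
\eqref{eq:shap}. Also $\cL(\xi)$ is one-dimensional exactly when $\phi_\xi=1$. So
it suffices to find a finite-dimensional $\omega$-module whose support contains
some $\xi$ with $\phi_\xi\ne1$. If $c_\beta\geq2$ for all roots $\beta$, then
$\dim U^-<\infty$, and we take $\cL(\xi)$ with $\xi=(\al_j,0)$, where $q_{ji}\ne1$
for some $i$.

Otherwise, put $n_\gamma:=\max(c_\gamma,1)$. Embed the group ring
$\bZ[\fA]=\oplus_\nu\bZ x^\nu$ in $\bZ[\cX]$ by $\nu\mapsto(-\nu,\nu)$, so that
$\phi_\nu=\tchi(\nu,\cdot)$, and consider
\[
f:=\prod_{\gamma\in R}(1-x^{n_\gamma\gamma}).
\]
For a root $\beta$ with $c_\beta\geq2$ we have $f_\beta=0$, so $f\in\fB(\beta)$. Let
$\beta=\pi'(i)$ be a root with $c_\beta=0$. The finiteness of $N^{\pi'}_{ij}$ gives
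\[
\tchi(\pi'(j),\beta)=q_\beta^{-N_{ij}^{\pi'}}\qquad(j\in I).
\]
If $q_\beta=1$, connectedness would force $|I|=1$ and $\chi=1$. So $q_\beta$ has
infinite order. Define $t:\fA\to\bZ$ by $\tchi(\nu,\beta)=q_\beta^{t(\nu)}$, and put
$s(\nu):=\nu-t(\nu)\beta$. Then $s\circ\pi'=\tau_i\pi'$ and $q_{s(\nu)}=q_\nu$ for all
$\nu$, so $s$ preserves $\tchi$ as well. Hence composition with $s$ commutes with
reflections and permutes the reachable bases. As all roots are real, $s(R)=R$.
Thus $f$ is $s$-invariant, which means $f\in\fB(\beta)$.

By Theorem~\ref{thm:char}, $f$ is a combination of characters of
finite-dimensional modules. For $\beta$ and $\pi'$ as above, $\supp f$ contains
$\delta:=\sum_{\gamma\in R^+_{\pi'}}n_\gamma\gamma$. Since
$s(R^+_{\pi'})=R^+_{\tau_i\pi'}$, we have $s(\delta)=\delta-2\beta$. Therefore
$\phi_\delta(\beta)=q_\beta^2\ne1$.
\end{proof}

\section{Symmetric case and other Cartan parts}\label{sec:sym}

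Let $G$ be an abelian group, with homomorphisms $p:\{K_\lambda L_\mu\}\to G$ and
$G\to\mathrm{Hom}(\fA,\bK^\times)$, $g\mapsto\hat g$. Assume that
$\hat g(\nu)=\chi(\lambda,\nu)\chi(\nu,\mu)^{-1}$ for $g=p(K_\lambda L_\mu)$. Let $G$
act on $U$ by $gXg^{-1}=\hat g(\nu)X$ $(X\in U_\nu)$. In $U\rtimes G$, the elements
$K_\lambda L_\mu\,p(K_\lambda L_\mu)^{-1}$ are central. Setting them equal to $1$
gives an algebra
\[
U_G=U^-\ot\bK G\ot U^+
\]
and extends $p$ to an algebra homomorphism $U\to U_G$. Define $\fZ_\omega(U_G)$ and
its Harish-Chandra map to $\bK G$ as for $U$. We assume that
\begin{equation}\label{eq:reg}
\nu\mapsto h_\nu:=p(K_{-\nu}L_\nu)\ \text{ is injective},
\end{equation}
and choose a set $G_0$ of representatives of $G/H$, where $H:=\{h_\nu\mid\nu\in\fA\}$.

If $\chi$ is symmetric, we may take $G=\{\check K_\lambda\}\cong\fA$ and
$p(K_\lambda L_\mu)=\check K_{\lambda-\mu}$. Then \eqref{eq:reg} holds and $U_G$ is the
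algebra $\check U$ of \cite{BY18}. So the next theorem removes the two hypotheses
from \cite[Theorem~1.2]{BY18} as well.

\begin{theorem}\label{thm:G}
The Harish-Chandra map is injective on $\fZ_\omega(U_G)$. An element
$\sum_ga_gg\in\bK G$ lies in its image if and only if, for every $g\in G_0$, the
function
\[
(-\nu,\nu)\longmapsto\hrho(\nu)\,a_{gh_\nu}\qquad(\nu\in\fA),
\]
extended by zero to $\cX$, lies in $\fB_{\omega\hat g^{-1}}(\bK)$. A basis of
$\fZ_\omega(U_G)$ is formed by the elements $g\,p(Z_V)$, where $g\in G_0$ and $V$
runs through the simple $\omega\hat g^{-1}$-modules $\cL(-\nu,\nu)$ with
$(-\nu,\nu)\in\Fin_{\omega\hat g^{-1}}$.
\end{theorem}

\begin{proof}
Give $U$ a second $\fA$-grading, in which $K_\lambda L_\mu$, $E_i$ and $F_i$ have
degrees $\lambda+\mu$, $\al_i$ and $0$. Let $U^\dagger$ be its part of degree $0$. By
\eqref{eq:ZV}, $Z_{\cL(\lambda,\mu)}$ is homogeneous of degree $\lambda+\mu$.
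Similarly, $U_G$ is graded by $G/H$, with $g$, $E_i$ and $F_i$ of degrees $gH$,
$p(K_i)H$ and $H$. The part of degree $gH$ is $g\,p(U^\dagger)$, and
$\fZ_\omega(U_G)$ is a graded subspace.

By \eqref{eq:reg}, $p$ is injective on each homogeneous part of $U$ for the second
grading. So for $Z\in U^\dagger$, the condition $g\,p(Z)\in\fZ_\omega(U_G)$ implies
$Z\in\fZ_{\omega\hat g^{-1}}$. The converse holds too, since
$\fZ_{\omega\hat g^{-1}}\subset U_0$ and $p(U_0)$ commutes with $G$. Thus
\[
\fZ_\omega(U_G)=\bigoplus_{g\in G_0}g\,p\bigl(\fZ_{\omega\hat g^{-1}}\cap U^\dagger\bigr),
\]
and all claims follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Condition \eqref{eq:reg} cannot be dropped. Let $\bK$ have characteristic
different from $2$, $I=\{1\}$, $q_{11}=-1$, and let $G$ be the group of order $2$
generated by $p(K_1)=p(L_1)$. Then $F_1E_1$ is a non-zero central element of $U_G$
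in the kernel of the Harish-Chandra map. Condition \eqref{eq:reg} fails for every
finite $G$, so the centers of Lusztig's small quantum groups are not determined
here.
\end{remark}

\end{document}
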